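\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\om}{\omega}
\newcommand{\es}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\vV}{\mathscr{V}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\rest}{{\upharpoonright}}

\title{Varsovian models over arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
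\maketitle

\begin{abstract}
For $2\leq n\leq\om$ and a set of ordinals $x$, let $M_{\sw n}(x)$ be the minimal iterable proper class mouse over $x$ with $n$ alternating pairs of a Woodin and a strong cardinal. We prove that, once the cardinals below its least strong are collapsed, the theory of this model does not depend on $x$. It follows that the theorems identifying the mantle of $M_{\sw2}$ and of $M_{\sw\om}$ with the least ground and the eventual generic HOD hold over every $x$, and hence for minimal mice with much larger cardinals below the strong ones. We also show that a mouse has a least ground exactly when some sentence isolates a complete theory in its generic multiverse. From this we obtain least grounds, over every $x$ and without $*$-translation, for self-iterable minimal mice with any number of strong cardinals, including a proper class.
\end{abstract}

\tableofcontents

\section{Introduction}

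A \emph{ground} of a model of $\ZFC$ is an inner model of $\ZFC$ over which it is set-generic, and the \emph{mantle} is what all the grounds have in common \cite{FHR}. Usuba \cite{usuba2} showed that the mantle is a ground if there is an extendible cardinal. For mice the question is sensitive to the arrangement of Woodin and strong cardinals. Fuchs and Schindler \cite{vm0} found tame mice with a Woodin cardinal whose mantle is not a ground. Sargsyan and Schindler \cite{vm1} showed that $M_{\sw}$, the minimal mouse with a strong cardinal above a Woodin, does have a least ground. They obtained the same for $M_{\mathrm s}(x)$, the minimal mouse over $x$ with a strong cardinal, for a cone of reals $x$.

Sargsyan, Schindler and Schlutzenberg \cite{vm2} treated $M_{\sw2}$, where a Woodin lies between two strongs. Their main theorem says that the mantle is the least ground and the eventual generic HOD, and is the universe of a self-iterable strategy mouse $\vV_2$ with two Woodin cardinals. Schlutzenberg \cite{vmom} extended this to $M_{\sw\om}$, which is the furthest result known to us. Both papers defer one ingredient, a variant of $*$-translation. The draft \cite{star} develops ordinary $*$-translation, but does not yet contain the variant.

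Here we remove the restriction on what lies below the least strong cardinal. One cannot do this just by relativizing the construction of $\vV_2$ to $x$, since the resulting model would contain $x$, and there may be grounds which omit $x$. For a model $N$ with least strong cardinal $\kappa$, call
\[ \CT(N)=\mathrm{Th}(N[G]),\quad\text{where }G\subseteq\Coll(\om,{<\kappa})\text{ is $N$-generic,} \]
the \emph{collapse theory} of $N$. In a mouse over $x$, we only count large cardinals above $\sup x$.

\begin{tm}\label{tm:transfer}
Let $2\leq n\leq\om$ and let $x$ be any set of ordinals. Suppose that $M_{\sw n}^\#$ and $M_{\sw n}^\#(x)$ exist and are fully iterable. Then $\CT(M_{\sw n}(x))=\CT(M_{\sw n})$. In particular, the two models have elementarily equivalent mantles, and one has a least ground iff the other does.
\end{tm}

\begin{cor}\label{cor:main}
Let $n\in\{2,\om\}$ and let $M=M_{\sw n}(x)$ be as above. Let $\lambda_*$ be the supremum of the first $n$ strong cardinals of $M$, and $U$ the mantle of $M$. Granting the main theorem of \cite{vm2} (for $n=2$) or of \cite{vmom} (for $n=\om$), we have:
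\begin{enumerate}
\item $U$ is the least ground of $M$, and is the mantle of every set-generic extension of $M$.
\item $U=\HOD^{M[G]}$ whenever $\lambda\geq\lambda_*$ and $G\subseteq\Coll(\om,\lambda)$ is $M$-generic.
\item $U$ is elementarily equivalent to the universe of $\vV_n$. If $n=2$, then $U$ is the universe of a strategy premouse with exactly two Woodin cardinals, which is iterable in each of its set-generic extensions, and so in $M$.
\end{enumerate}
\end{cor}

The case $x=\emptyset$ is the known one. The corollary also applies, for instance, to the minimal mouse in which the pattern of $M_{\sw\om}$ occurs above a Woodin limit of Woodins (Remark \ref{rem:below}).

Our other results are independent of \cite{vm2}, \cite{vmom} and $*$-translation. Theorem \ref{tm:criterion} gives a necessary and sufficient condition for an arbitrary mouse to have a least ground. It shows that one need only prove that certain models in the generic multiverse are elementarily equivalent. This takes the place of the argument with fixed points and the Kunen inconsistency in \cite[\S5.8]{vm2}, and yields the following. The terminology is defined in \S\ref{sec:models} and \S\ref{subsec:self}.

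\begin{tm}\label{tm:self}
Let $\varphi$ be a robust sentence and $M$ a generically self-iterable $\varphi$-mouse, with least strong cardinal $\kappa$. Then the mantle of $M$ is its least ground. It equals $\HOD^{M[G]}$ whenever $G$ is $M$-generic for $\Coll(\om,{<\kappa})$, or for $\Coll(\om,\lambda)$ with $\lambda\geq\kappa$.

These conclusions hold, for every set of ordinals $x$, of the minimal mouse over $x$ with one strong cardinal, with infinitely many, with a strong limit of strongs, or with a proper class of strongs (assuming that its sharp exists and is fully iterable).
\end{tm}

So the least ground theorem of \cite{vm1} holds for all $x$, and not only on a cone.

One would like to have the least ground theorem for transfinitely many alternations of Woodins and strongs. We do not prove this. Nor do we remove the deferred ingredient from \cite{vm2} and \cite{vmom}; Corollary \ref{cor:main} inherits it, and is the only result here which does. A strong cardinal by itself is not sufficient for a least ground (Remark \ref{rem:limit}).

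The criterion is proved in \S\ref{sec:criterion}. In \S\ref{sec:models} we introduce the mice and a comparison lemma. Theorem \ref{tm:transfer} is proved in \S\ref{sec:base}, by a version of the simultaneous genericity iteration of \cite[\S4.12]{vm2}. The results on mantles are in \S\ref{sec:mantle}.

\subsection{Notation and background}

\emph{Geology}: We use the following facts; see \cite{FHR}, \cite{usuba1}, \cite{jech}. The grounds are uniformly definable from parameters. Any two grounds have a common ground, and the mantle is unchanged by set forcing. A model of $\ZFC$ lying between a ground and the universe is a ground. If $V=\HOD_a$ for a set of ordinals $a$, then $\HOD$ is a ground (Vop\v{e}nka). Forcing of size $\leq\theta$ neither creates nor destroys Woodin or strong cardinals above $\theta$ \cite{HW}.

\emph{Premice}: We use Mitchell--Steel indexing \cite{outline}. The papers \cite{vm2}, \cite{vmom} use Jensen indexing, but the corresponding minimal mice have the same universes \cite{fuchs}, and the statements we transfer concern only the universes. We write $N||\alpha$ for the initial segment of height $\alpha$ and $N|\alpha$ for its passive version. An extender $E$ \emph{overlaps} $\theta$ if $\crit(E)\leq\theta<\lh(E)$, and $\theta$ is a \emph{strong cutpoint} of $N$ if no extender of $N$ overlaps it. \emph{Iterable} means iterable for set-sized stacks of normal trees, unless a bound is given. The symbols $\equiv$ and $\prec$ refer to universes.

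\begin{fact}\label{fact:def}
Let $N$ be a mouse over a real, satisfying $\ZFC$. Then $\es^N$ is definable over the universe of $N$ from $N|\om_1^N$, by a fixed formula, so $N$ satisfies ``$V=\HOD_a$ for some set of ordinals $a$''. The strong and Woodin cardinals of $N$ are witnessed by $\es^N$.
\end{fact}

These are results of Schlutzenberg \cite{def}, \cite{mim}, relativized to a real. The next fact is the usual reorganization of a small generic extension; see \cite[\S1]{sile}.

\begin{fact}\label{fact:rebase}
Let $\theta$ be a strong cutpoint of a premouse $N$ which has an extender indexed above $\theta$. Let $k$ be $N$-generic for $\mathbb P*\Coll(\om,\theta)$, where $\mathbb P\in N$ and $\mathbb P\subseteq N|\theta$. Let $z$ be a real generating the same least admissible set as $(N|\theta,k)$. Then $N[k]$ is a $z$-premouse, whose extenders are the lifts of those of $N$ above $\theta$. Trees on $N[k]$ correspond to trees on $N$ above $\theta$. If $N$ is sound and projects to $\theta$, then $N[k]$ is sound and projects to $\om$.
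\end{fact}

\emph{The extender algebra}: We use the version with $\delta$ generators. Its axioms are
\[ \bigvee\vec\phi\ \leftrightarrow\ \bigvee i_E(\vec\phi)\rest\nu(E), \]
where $E$ is on the sequence below $\delta$, $\nu(E)$ is inaccessible, $\vec\phi$ has length $\crit(E)$, and the formulas involved lie below $\nu(E)$. By Woodin's theorem \cite[\S7.2]{outline}, if $\delta$ is Woodin then the algebra is $\delta$-cc, and every $A\subseteq\delta$ satisfying the axioms is generic.

\emph{Branches}: If $\Tt$ has limit length and $Q$ extends $M(\Tt)$, with $\delta(\Tt)$ not Woodin in $\J(Q)$, then at most one cofinal branch $b$ has $\J(Q)\trianglelefteq M^\Tt_b$ \cite[Theorem 6.10]{outline}. By $\Sigma^1_1$ absoluteness and homogeneity, such a branch belongs to every inner model of $\ZFC$ containing $\Tt$ and $Q$, and is definable there from them.

\section{Complete sentences and least grounds}\label{sec:criterion}

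\begin{dfn}
For a formula $\chi$ with ordinal parameters, $\Diamond\chi$ says that for some $\lambda$, $\Coll(\om,\lambda)$ forces that some ground satisfies $\chi$. A sentence $\Theta$ is \emph{complete} if $\Diamond\Theta$ holds, and there is no sentence $\sigma$ for which both $\Diamond(\Theta\wedge\sigma)$ and $\Diamond(\Theta\wedge\neg\sigma)$ hold.
\end{dfn}

The statement $\Diamond\chi$ is first order. If $\lambda$ witnesses it then so does every larger ordinal, and large collapses absorb any given forcing. Hence $\Diamond\chi$ has the same truth value in $V$, in its generic extensions, and in their grounds.

Write $H_\lambda$ for the $\HOD$ of a $\Coll(\om,\lambda)$-extension of $V$. By homogeneity, these are inner models of $V$ which decrease with $\lambda$.

\begin{tm}\label{tm:criterion}
Suppose $V=\HOD_a$ for some set of ordinals $a$; for example, $V$ is a mouse. Then each $H_\lambda$ is a ground, and the mantle is $\bigcap_\lambda H_\lambda$. The following are equivalent:
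\begin{enumerate}[label=(\alph*)]
\item There is a least ground.
\item The models $H_\lambda$ are eventually constant.
\item There is a complete sentence.
\end{enumerate}
If $\Theta$ is complete and $N\vDash\Theta$ is a ground of a generic extension of $V$, then $\HOD^N$ is the least ground of $V$.
\end{tm}

\begin{proof}
The part not involving complete sentences is a routine consequence of \cite{FHR}. The hypothesis passes to generic extensions, by ground definability. It also passes to grounds. For if $W[g]=\HOD_a^{W[g]}$, then each set of ordinals in $W$ is definable in $W$ from ordinals and a fixed set of ordinals coding the forcing, its conditions, and a name for $a$.

So $H_\lambda$ is a ground of the collapse extension, and therefore of $V$. If $W$ is a ground via a forcing of size $\leq\lambda$, then the collapse extension of $V$ is also one of $W$, so $H_\lambda\subseteq W$. This gives the first assertion, and the equivalence of (a) and (b).

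Suppose $W$ is the least ground, and let $\Theta$ say that there is no proper ground. By directedness, $W$ is the only ground of any generic extension which satisfies $\Theta$. So $\Theta$ is complete.

Now let $\Theta$ be complete. Fix a formula $A(\xi)$ which, provably in $\ZFC$, defines a class $A$ of ordinals with $L[A]=\HOD$. Say that $\xi$ is \emph{unsettled} if
\[ \Diamond(\Theta\wedge A(\xi))\quad\text{and}\quad\Diamond(\Theta\wedge\neg A(\xi)). \]
Suppose there is an unsettled ordinal, and let $\xi_0$ be the least. By the invariance of $\Diamond$, one formula without parameters defines $\xi_0$ in every ground of every generic extension. Let $\sigma$ be the sentence ``$A$ holds of the least unsettled ordinal''. Then $\Diamond(\Theta\wedge\sigma)$ and $\Diamond(\Theta\wedge\neg\sigma)$ both hold, contrary to completeness.

So no ordinal is unsettled. For $N$ as in the theorem, this means that
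\[ A^N=\{\xi\mid\Diamond(\Theta\wedge A(\xi))\}. \]
The right side is definable in every ground $W$ of $V$, so $\HOD^N=L[A^N]\subseteq W$. On the other hand, $\HOD^N$ is a ground of $N$, hence of a generic extension of $V$, and hence of $V$. So it is the least ground.
\end{proof}

\section{The models $M_\varphi(x)$}\label{sec:models}

\begin{dfn}
A sentence $\varphi$ of set theory is \emph{robust} if $\ZFC$ proves both of the following: $\varphi$ implies that there is a strong cardinal; and if no cardinal $\leq\theta$ is strong, then $\varphi$ holds iff $\Coll(\om,\theta)$ forces $\varphi$.

A premouse over a real is \emph{$\varphi$-small} if it has no active initial segment $Q$ with $Q|\crit(F^Q)\vDash\varphi$. A \emph{$\varphi$-mouse} is an iterable, $\varphi$-small, proper class premouse $N$ over a real, such that $N\vDash\varphi$ and $N|\om_1\prec N$. Here and below $\om_1$ means $\om_1^V$.
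\end{dfn}

For a real $x$, let $M_\varphi^\#(x)$ be the least sound $x$-mouse which is not $\varphi$-small, and obtain $M_\varphi(x)$ by iterating its top extender through the ordinals. Since $\om_1$ is one of the resulting indiscernibles, $M_\varphi(x)$ is a $\varphi$-mouse. A non-dropping iterate of a $\varphi$-mouse, via a countable tree using extenders indexed below $\om_1$, is again a $\varphi$-mouse.

For an arbitrary set of ordinals $x$, define these models in the same way, but evaluate $\varphi$ after collapsing $\sup x$. The iterability of $M_\varphi^\#(x)$ persists to generic extensions of $V$ \cite{stacks}. So if $h\subseteq\Coll(\om,\sup x)$ is $V$-generic, then $M_\varphi(x)[h]$ is a $\varphi$-mouse in $V[h]$. It has the same mantle and collapse theory as $M_\varphi(x)$, and the same models $H_\lambda$ for $\lambda\geq\sup x$. Thus it suffices to prove our theorems for $\varphi$-mice.

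For finite $n\geq2$, let $\psi_n$ assert that there are $\delta_0<\kappa_0<\dots<\delta_{n-1}<\kappa_{n-1}$, with the $\delta_i$ Woodin and the $\kappa_i$ strong. Let $\psi_\om$ assert that some ordinal is a limit of both Woodins and strongs. Then $M_{\sw n}(x)=M_{\psi_n}(x)$. These sentences are robust by \cite{HW}. The only point to check is that $\delta_0$ can be chosen above $\theta$. This holds because a strong cardinal with a Woodin above it is a limit of Woodins, by $\Sigma_2$ reflection.

For the rest of the paper, fix a robust $\varphi$. Call a premouse $N$ \emph{witnessed} if $\es^N$ witnesses the strong cardinals of $Q|\crit(F^Q)$ for each active $Q\trianglelefteq N$, and also those of $N$ if $N$ is proper class. Iterable premice are witnessed, by Fact \ref{fact:def}.

\begin{lem}\label{lem:rebase}
In Fact \ref{fact:rebase}, suppose $N$ is witnessed and $\varphi$-small. Then $N[k]$ is $\varphi$-small. If also $N$ is proper class and satisfies $\varphi$, then $N[k]\vDash\varphi$ and $\CT(N[k])=\CT(N)$.
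\end{lem}

\begin{proof}
The forcing is equivalent to $\Coll(\om,\theta)$. Since $\theta$ is a strong cutpoint, no cardinal $\leq\theta$ is strong in $N$, or in $Q|\crit(F^Q)$ for any active segment $Q$ of height $>\theta$. So robustness gives the statements about $\varphi$. In the proper class case, $N$ and $N[k]$ have the same least strong cardinal $\kappa$, and $\Coll(\om,{<\kappa})$ absorbs $\Coll(\om,\theta)$.
\end{proof}

The next lemma is a form of the usual universality argument for weasels; cf.~\cite{cmip}. We will apply it both in $V$ and in an inner model.

\begin{lem}\label{lem:compare}
Let $\Omega>\om$ be regular and $z$ a real. Let $P_0,P_1$ be $\varphi$-small, $(\Omega+1)$-iterable $z$-premice of height $\Omega$ which satisfy $\ZFC+\varphi$. Then:
\begin{enumerate}
\item\label{item:equiv} $P_0\equiv P_1$.
\item\label{item:full} Every sound, $\varphi$-small, $(\Omega+1)$-iterable $z$-premouse $Q$ which projects to $\om$ is an initial segment of $P_0$.
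\end{enumerate}
\end{lem}

\begin{proof}
Part \ref{item:equiv}: Compare $P_0$ with $P_1$ for at most $\Omega$ steps. At stages ${<\Omega}$, a model on a non-dropping branch has height $\Omega$, while a model on a dropping branch is unsound and has size ${<\Omega}$. Suppose the comparison ends before $\Omega$. As usual the two sides do not both drop, and an unsound model is not a proper segment of another. So neither side drops, and the last models are equal.

Suppose instead that it lasts $\Omega$ steps. Let $b_0,b_1$ be the branches chosen at $\Omega$, and $K$ the common part, of height $\Omega$. Say that side $e$ \emph{overflows} if $b_e$ drops or its model has height ${>\Omega}$. If side $e$ does not overflow, then its model at $\Omega$ is $K$, so $K\equiv P_e$. It suffices to show that neither side overflows.

If side $e$ overflows, then the usual reflection argument gives the following, for club many $\alpha<\Omega$. We have $\alpha\in b_e$, the next extender used along $b_e$ has critical point $\alpha$, and the branch embedding agrees on subsets of $\alpha$ with the uncollapse map of a fixed elementary hull meeting $\Omega$ in $\alpha$. If both sides overflow, this produces compatible extenders, contrary to the initial segment condition.

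Suppose only side $e$ overflows. Then $K\equiv P_{1-e}$, so $K\vDash\varphi$. Choose $\alpha$ in the club with $K|\alpha\prec K$. The next extender used along $b_e$ is the top extender of a segment $S$ of a model on side $e$. We have $\crit(F^S)=\alpha$ and $S|\alpha=K|\alpha\vDash\varphi$. This is impossible, since iterates of $\varphi$-small premice are $\varphi$-small.

Part \ref{item:full}: Compare $Q$ with $P_0$. If the comparison lasted $\Omega$ steps, the $Q$-side would overflow, and the preceding two paragraphs exclude this. So it ends earlier. Since $Q$ is countable, sound and projects to $\om$, the standard argument shows that neither side moves and $Q\triangleleft P_0$.
\end{proof}

\section{Changing the base}\label{sec:base}

Theorem \ref{tm:transfer} is the case $\varphi=\psi_n$ of the following.

\begin{tm}\label{tm:base}
Let $N_0,N_1$ be $\varphi$-mice, over possibly different reals, each having a Woodin cardinal. Then $\CT(N_0)=\CT(N_1)$.
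\end{tm}

\begin{proof}
Let $\delta_e<\om_1$ be the least Woodin of $N_e$. We will iterate the two models so that their least Woodins coincide, and each is generic over the other up to that point.

We repeatedly use one observation. Suppose $\delta$ is Woodin in a premouse $Q$, and $Q|\delta$ has no Woodins. Then $\delta$ is a strong cutpoint of $Q$. For $\delta$ would be Woodin in the ultrapower by an overlapping extender, making its critical point a limit of Woodins.

Fix a real $a$ coding $N_0|\delta_0$ and $N_1|\delta_1$. For a premouse $N$, let $A(N)\subseteq\OR$ code $(a,N)$ in a standard way, so that $A(N)\cap\nu$ is equivalent to $(a,N|\nu)$ for primitive recursively closed $\nu>\om$.

We build padded normal trees $\Tt_e$ on $N_e$, choosing branches by the iteration strategies. Suppose the current models are $N_0',N_1'$, and let $\delta'$ be the smaller of their least Woodins. An extender $E$ on the sequence of $N_e'$ is \emph{bad} if $\lh(E)<\delta'$ and either
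\begin{enumerate}[label=(\roman*)]
\item $\nu(E)$ is inaccessible in $N_e'$, and $E$ induces an axiom which is false of $A(N'_{1-e})$, or
\item $E$ is an $N_e'$-total normal measure, and $\crit(E)$ is not a cardinal of $N'_{1-e}$.
\end{enumerate}
If there is no bad extender, stop. Otherwise take the least index of one, use the bad extender at that index on each side which has one, and pad on any other side.

In both cases $\nu(E)$ is a cardinal of the current model. So the trees do not drop, and using $E$ does not change the cardinals, the inaccessibles or the extender sequence below $\lh(E)$. Hence no extender of index $\leq\lh(E)$ becomes bad later, and the indices increase. Also, the reason for which an extender was bad can be checked against the eventual model on the opposite side.

\begin{clm}\label{clm:reflect}
Let $W$ be an inner model of $\ZFC$ containing $a$, and let $\Omega$ be regular and uncountable in $W$. The following cannot both hold:
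\begin{enumerate}[label=--]
\item The part $\Tt$ of $\Tt_e$ using extenders indexed below $\Omega$, viewed as an unpadded tree on $N_e|\delta_e$, has length $\Omega+1$ and belongs to $W$.
\item The eventual premouse $L$ of height $\Omega$ on the opposite side belongs to $W$, and has unboundedly many cardinals.
\end{enumerate}
\end{clm}

\begin{proof}
Suppose they do. In $W$, collapse a small elementary hull of a large rank, containing these objects, to get $\pi:H\to V_\chi^W$ with $\alpha=\crit(\pi)$ and $\pi(\alpha)=\Omega$. Since $N_e|\delta_e$ is countable in $W$, we have $\alpha<_\Tt\Omega$ and $i^\Tt_{\alpha\Omega}=\pi\rest M^\Tt_\alpha$. Let $E$ be the first extender used along $(\alpha,\Omega]_\Tt$, so $\crit(E)=\alpha$.

Now $\alpha$ is a limit of cardinals of $L$, so $E$ was not bad by (ii). Hence there is $\vec\phi\in M^\Tt_\alpha$ such that $A(L)$ satisfies $\bigvee i_E(\vec\phi)\rest\nu(E)$ but not $\bigvee\vec\phi$. The rest of the branch embedding has critical point $\geq\nu(E)$, so $A(L)\vDash\bigvee\pi(\vec\phi)$. By elementarity, $A(L)\cap\alpha\vDash\bigvee\vec\phi$, a contradiction.
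\end{proof}

The process stops at a countable stage. Otherwise both sides use extenders cofinally in $\om_1$, since the indices are bounded by the least Woodin of each side. This contradicts Claim \ref{clm:reflect} with $W=V$.

Let $N_0^*,N_1^*$ be the last models, and $\delta$ the smaller of their least Woodins. All extenders used have index ${<\delta}$. By symmetry, assume that $\delta$ is the least Woodin of $N_0^*$. Put $A_e=A(N^*_{1-e})\cap\delta$. There are no bad extenders, so $A_e$ satisfies the axioms of $N_e^*|\delta$. In particular,
\[ R_0=N_0^*[A_0] \]
is a $\delta$-cc extension of $N_0^*$. It contains $a$ and $N_1^*|\delta$, and $\delta$ is regular and uncountable in it. Moreover, $\delta$ is a limit of measurables of $N_0^*$. So by (ii), $\delta$ is a limit cardinal of $N_1^*$.

\begin{clm}\label{clm:same}
$\delta$ is the least Woodin of $N_1^*$.
\end{clm}

\begin{proof}
Suppose not, so that $i^{\Tt_1}(\delta_1)>\delta$. View $\Tt_1$ as an unpadded tree on $N_1|\delta_1$. We show that $\Tt_1\in R_0$.

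The extenders of $\Tt_1$ are found by comparing $N_1|\delta_1$ with $N_1^*|\delta$. Let $\beta$ be a limit stage with $\gamma=\delta(\Tt_1\rest\beta)<\delta$. Then $\gamma$ is a cardinal of $N_1^*$ and is not Woodin there. Let $Q_\beta\triangleleft N_1^*$ be the least segment extending $N_1^*|\gamma$ such that $\gamma$ is not Woodin in $\J(Q_\beta)$. It projects to $\gamma$, so its height is below $\delta$. Its height is also below $\lh(E^{\Tt_1}_\beta)$, if that extender exists, since this index is a cardinal of $N_1^*$. Thus $\J(Q_\beta)\trianglelefteq M_\beta^{\Tt_1}$, and $R_0$ can identify the branch at $\beta$.

If the indices used in $\Tt_1$ were bounded below $\delta$, then $R_0$ would compute the whole tree. The tree would have size ${<\delta}$ there, giving $i^{\Tt_1}(\delta_1)<\delta$. So the indices are cofinal in $\delta$. By regularity, $\Tt_1$ has length $\delta+1$, and $\Tt_1\rest\delta\in R_0$.

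Let $Q\triangleleft N_1^*$ be the least segment extending $N_1^*|\delta$ such that $\delta$ is not Woodin in $\J(Q)$. To recover the last branch, it is enough to see that $Q\in R_0$. This is clear if $Q$ has no extenders indexed above $\delta$, so suppose it has one. Then $\delta$ is Woodin in $Q$ and is a strong cutpoint of $Q$, and $A_1$ is generic over $Q$. Also $Q$ is sound and projects to $\delta$.

Let $h\subseteq\Coll(\om,\delta)$ be generic over both $R_0$ and $Q[A_1]$. The two triples $(N_e^*|\delta,A_e,h)$ generate the same least admissible set. By Fact \ref{fact:rebase} and Lemma \ref{lem:rebase}, $R_0[h]$ and $Q[A_1][h]$ are iterable $\varphi$-small premice over a common real. The first is a $\varphi$-mouse, and the second is sound and projects to $\om$. By Lemma \ref{lem:compare}(\ref{item:full}) with $\Omega=\om_1$, we get $Q\in R_0[h]$. Applying this to two such generics which are mutually generic over $R_0$, we get $Q\in R_0$.

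So $\Tt_1\in R_0$. This contradicts Claim \ref{clm:reflect} with $W=R_0$, $\Omega=\delta$ and $L=N_0^*|\delta$.
\end{proof}

Thus $\delta$ is a strong cutpoint of both $N_e^*$, and $A_e$ is generic over $N_e^*$. Let $R_e=N_e^*[A_e]$, and let $h\subseteq\Coll(\om,\delta)$ be generic over both models. As in the proof of Claim \ref{clm:same}, $R_0[h]$ and $R_1[h]$ are $\varphi$-mice over a common real. They are elementarily equivalent, by Lemma \ref{lem:compare}(\ref{item:equiv}) applied to their segments of height $\om_1$. By Lemma \ref{lem:rebase},
\[ \CT(N_0)=\CT(N_0^*)=\CT(R_0[h])=\CT(R_1[h])=\CT(N_1^*)=\CT(N_1).\qedhere \]
\end{proof}

\section{The mantle and the generic HOD}\label{sec:mantle}

\subsection{Woodin cardinals between the strongs}

The mantle is definable and unchanged by forcing. So its theory is determined by the collapse theory, as is the assertion that it is a ground. This gives the last sentence of Theorem \ref{tm:transfer}.

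\begin{proof}[Proof of Corollary \ref{cor:main}]
For $x=\emptyset$, parts 1 and 2 are in \cite[\S5.8]{vm2} and \cite[\S1]{vmom}. (For $n=2$ and $\lambda=\kappa_1$, use the corollary of \cite[\S5.8]{vm2} on $\Coll(\om,{<\kappa_1})$, and the fact that the $H_\lambda$ are decreasing grounds.)

Let $G_0$ collapse the cardinals below the least strong of $M$. Then $M$ and $M[G_0]$ have the same mantle, and the same $H_\lambda$ for $\lambda\geq\lambda_*$. The strong cardinals of $M[G_0]$ are those of $M$ other than the first, so $\lambda_*$ is definable in $M[G_0]$, uniformly in $x$. Thus parts 1 and 2 are expressed by sentences of the collapse theory, and they transfer by Theorem \ref{tm:transfer}. The same theorem gives the elementary equivalence in part 3.

Finally, \cite[\S5.8]{vm2} defines $\vV_2$ over its universe without parameters, and \cite[\S5.7]{vm2} defines an iteration strategy for $\vV_2$ in each generic extension, uniformly. The assertions that these definitions work are first order, so they hold in $U$. By part 1, $M$ is a generic extension of $U$.
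\end{proof}

\begin{rem}\label{rem:below}
Let $N$ be the minimal proper class mouse in which the cardinals witnessing $\psi_n$ lie above a Woodin limit of Woodins, and suppose that its sharp exists and is fully iterable. The least strong $\kappa$ of $N$ lies above the least Woodin limit of Woodins, by $\Sigma_2$ reflection, and is a limit of strong cutpoints. Collapse a strong cutpoint $\theta$ between the two, by a generic $h$. The minimality of $N$ makes $N[h]$ a $\psi_n$-mouse. So by Theorem \ref{tm:base}, Corollary \ref{cor:main} holds for $N$. The same reasoning applies with any other locally witnessed large cardinal in place of the Woodin limit of Woodins, whenever the corresponding mouse exists.
\end{rem}

\subsection{Self-iterable mice}\label{subsec:self}

\begin{dfn}
A proper class premouse $N$ is \emph{generically self-iterable} if the following holds for every total $E\in\es^N$. The model $\Ult(N,E)$ is wellfounded, and for every cardinal $\Omega$ of it, $\Ult(N,E)|\Omega$ is normally $(\Omega+1)$-iterable in every set-generic extension of $N$.
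\end{dfn}

This is a first order property of $N$. Call $N$ \emph{good} if it is a witnessed, $\varphi$-small, generically self-iterable proper class premouse over a real, it satisfies $\varphi$, and its extender sequence is defined over its universe by the formula of Fact \ref{fact:def}. One sentence of set theory says that the universe carries a good premouse. Good premice are not assumed to be iterable in $V$.

\begin{lem}\label{lem:twins}
Let $M$ be a generically self-iterable $\varphi$-mouse. Let $\lambda<\om_1$, and let $W$ be a $\Coll(\om,\lambda)$-extension of $M$. If a ground of $W$ is the universe of a good premouse $N$, then $\CT(N)=\CT(M)$.
\end{lem}

\begin{proof}
Write $N_0=M$, $N_1=N$ and $\Omega=\om_1$, so that $V_\Omega^W\prec W$. Let $W=N_e[g_e]$, with $g_e\subseteq\mathbb P_e$ generic. Both premice are classes of $W$, definable from parameters. It suffices to rule out a disagreement on one sentence. So by elementarity, we may assume that the parameters, the $\mathbb P_e$, and the least strong cardinals of the $N_e$ are in $V_\Omega^W$.

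Fix a sufficiently large integer $m$. Let $\theta<\Omega$ be least such that $V_\theta^W$ contains these objects and is $\Sigma_m$-elementary in $W$. Then $\theta$ is a limit cardinal, $V_\theta^W$ is the universe of each $(N_e|\theta)[g_e]$, and both $N_0|\theta$ and $N_1|\theta$ are definable over it from parameters. By minimality, $\theta$ has cofinality $\om$ definably over $V_\theta^W$. Since $\mathbb P_e$ is small, $\theta$ is singular in $\J(N_e|\theta)$. So $\theta$ is not the critical point of an extender on any premouse extending $N_e|\theta$.

Each $N_e$ has a strong cardinal below $\theta$. Let $E_e\in\es^{N_e}$ be the extender of least index which overlaps $\theta$. It is total, since $\crit(E_e)<\theta$ and $\theta$ is a limit cardinal. Let $U_e=\Ult(N_e,E_e)$. Then $U_e\equiv N_e$, the two agree below $\lh(E_e)$, and $U_e$ is witnessed and $\varphi$-small.

We claim that $\theta$ is a strong cutpoint of $U_e$. Suppose $F\in\es^{U_e}$ overlaps $\theta$. By coherence and the choice of $E_e$, we have $\lh(F)>\lh(E_e)$. As $\lh(E_e)$ is a cardinal of $U_e$, we get $\nu(F)>\theta$. By the initial segment condition, the trivial completion of $F\rest\theta$ is on $\es^{U_e}$. Its index is strictly between $\theta$ and $\theta^{+U_e}$, and $\theta^{+U_e}\leq\lh(E_e)$. So it is on $\es^{N_e}$, contrary to the choice of $E_e$.

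Now $g_e$ is generic over $U_e$. Let $h\subseteq\Coll(\om,\theta)$ be $W$-generic. The two triples $(U_e|\theta,g_e,h)$ generate the same least admissible set. By Fact \ref{fact:rebase} and Lemma \ref{lem:rebase}, the models
\[ R_e=U_e[g_e][h] \]
are $\varphi$-small premice over a common real, satisfy $\varphi$, and have $\CT(R_e)=\CT(N_e)$. They are definable in $W[h]$ from parameters of rank ${<\Omega}$, so $R_e|\Omega\prec R_e$.

Finally, $W[h]$ is a generic extension of each $N_e$. By generic self-iterability, both $R_e|\Omega$ are $(\Omega+1)$-iterable in $W[h]$. Applying Lemma \ref{lem:compare}(\ref{item:equiv}) inside $W[h]$, we get $R_0\equiv R_1$. Hence $\CT(N_0)=\CT(N_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:self}]
Let $\Theta$ say that the universe is a $\Coll(\om,{<\mu})$-extension of a good premouse whose least strong cardinal is $\mu$. By Fact \ref{fact:def}, $M$ is good. So $M[G]\vDash\Theta$ when $G\subseteq\Coll(\om,{<\kappa})$ is generic.

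Suppose $M\vDash\Diamond(\Theta\wedge\sigma)$. Since $M|\om_1\prec M$, this is witnessed by some $\lambda<\om_1$. So a $\Coll(\om,\lambda)$-extension of $M$ has a good ground $N$ with $\sigma\in\CT(N)$. By Lemma \ref{lem:twins}, $\sigma\in\CT(M)$. Therefore $\Theta$ is complete in $M$, and by Theorem \ref{tm:criterion}, $\HOD^{M[G]}$ is the least ground of $M$. For $\lambda\geq\kappa$, the model $H_\lambda$ is a ground contained in $\HOD^{M[G]}$, so the two are equal.

It remains to check the listed examples. Each is given by a sentence $\varphi$ which is robust, by \cite{HW}. If $\delta$ is Woodin in $\J(N|\delta)$ for a premouse $N$, then $N|\delta$ satisfies each of these sentences, and so does $N|\mu$ for some measurable $\mu<\delta$. Thus a $\varphi$-small premouse has no such $\delta$.

It follows that normal trees on a $\varphi$-mouse $M$, and on its ultrapowers, have unique cofinal wellfounded branches, with trivial Q-structures \cite[\S6]{outline}. By $\Sigma^1_1$ absoluteness and homogeneity, a generic extension of $M$ contains these branches for the trees in it. Here it suffices to consider forcings and trees in $M|\om_1$ and its extensions, as $M|\om_1\prec M$, so the generics can be taken in $V$. Hence $M$ is generically self-iterable. The reduction in \S\ref{sec:models} gives the result for arbitrary $x$.
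\end{proof}

\begin{rem}\label{rem:limit}
Some hypothesis beyond the existence of a strong cardinal is needed. Let $\kappa_1$ be the second strong of $M_{\sw2}$, and let $N=M_{\sw2}|\kappa_1$. This is a mouse satisfying $\ZFC$ with a strong cardinal. The second direct limit system of \cite[\S5.2]{vm2} gives, for arbitrarily large cardinals $\eta<\kappa_1$, a ground of $N$ in which $\eta^{+N}$ is Woodin. If $N$ had a least ground, then all its grounds would compute the successors of sufficiently large cardinals correctly. So $N$ has no least ground.

By Theorem \ref{tm:criterion}, the remaining problem for transfinitely many alternations of Woodins and strongs is precisely to find a complete sentence. By Theorem \ref{tm:base}, for each robust pattern it is enough to do so over any one base.
\end{rem}

\end{document}
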